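# Beyond snakes: optimal Givens factorizations for arbitrary orderings, and CMV matrices for groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Barroso and Delvaux proved that multiplication by $z$ on the unit circle has a snake-shaped Givens factorization when the monomials are orthogonalized so that the exponents used always form an interval. We remove this hypothesis. For every ordering we give an explicit factorization, and we prove that it uses the fewest possible adjacent rotations for every measure. The result also covers rational functions, matrix measures, several variables and representations of groups. We deduce a Verblunsky theorem for every infinite finitely generated group. Finally, we determine when the rotation parameters are unconstrained, as Schur parameters are. This happens exactly when the group is free on the given generators and the ordering follows a queue rule.

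## 1. Known results and what is new

Indices start at $0$, and inner products are conjugate-linear in the first variable. The *$n$-corner* of a matrix is its leading $n\times n$ submatrix. For $\gamma$ in the open unit disc $\mathbb D$, let $G_k(\gamma)$ be the identity matrix with the block
$$\Theta(\gamma)=\begin{pmatrix}\gamma&\rho\\ \rho&-\bar\gamma\end{pmatrix},\qquad \rho=\rho(\gamma)=\sqrt{1-|\gamma|^2},$$
in rows and columns $k,k+1$.

Let $\mu$ be a probability measure on the unit circle with infinite support. Its orthonormal polynomials $\varphi_n$ and Schur parameters $\alpha_n$ satisfy the Szegő recursion
$$z\varphi_n=\bar\alpha_n\varphi_n^*+\rho(\alpha_n)\varphi_{n+1}.$$
Orthonormalize $z^{r_0},z^{r_1},\dots$, and let $S$ be the matrix of multiplication by $z$ in the resulting system.

**Theorem (Cruz-Barroso and Delvaux [7]).** *Suppose that $r_0=0$ and that each $\{r_0,\dots,r_n\}$ is an interval of integers. Put $W_1=G_0(\bar\alpha_0)$. Put $W_{n+1}=W_nG_n(\bar\alpha_n)$ if $r_n>0$, and $W_{n+1}=G_n(\bar\alpha_n)W_n$ if $r_n<0$. Then $S$ and $W_n$ have the same $n$-corner for all $n$.*

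The strongest extensions and related results known to me are the following.

* **Rational functions.** Bultheel, Cruz-Barroso and Lasarow [5], extending Velázquez [14], treat the nested spaces given by a sequence of poles off the circle. There $S$ is a matrix Möbius transform of a snake.
* **Other snakes and block matrices.** Non-unitary versions appear in [11], and block versions attached to Coxeter elements in [8]. For block CMV matrices see [2, 4, 12, 13]. Orthogonal Laurent polynomials on the torus are studied in [2].
* **Free groups.** Bakonyi and Timotin [3] parametrize positive definite functions on a free group by sequences of contractions. Austin [1] develops such Verblunsky coefficients along enumerations whose initial segments are connected in the Cayley tree.

This paper proves the following.

1. **All orderings** (Theorems 1 and 2). We factor $S$ for an arbitrary sequence of monomials, and indeed for any linearly independent sequence. The number of rotations is minimal. The hypothesis of [7] is exactly the condition for the factorization to be a snake.
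2. **All groups** (Theorem 3). We characterize the arrays of parameters that occur, for matrix-valued strictly positive definite functions on any infinite finitely generated group with a queue ordering.
3. **A sharp classification** (Theorems 4 and 5). We find all groups and enumerations for which the parameters are unconstrained. For these we give a left/right recipe for the generator matrices. In the scalar case with one generator it is the recipe of [7].

To my knowledge these results are new. The existence of *some* Verblunsky parametrization for free groups is due to [3] and is not claimed here.

Several ideas are borrowed. Intermediate bases are used in [13] and [7]. When every cell is a crossing in the sense defined below, Theorem 1(a) is the classical parametrization of a contraction by a rectangular array of Schur parameters [6]. Coordinates on Bruhat cells given by reduced words are standard [10]. Theorem 3 is modelled on the multivariate Favard theorem [15].

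## 2. Statements

### Arbitrary sequences

Let $V$ be a finite-dimensional subspace of a Hilbert space. For $f\notin V$, let $[f|V]$ be the component of $f$ orthogonal to $V$, divided by its norm. The *partial correlation* of $f,g\notin V$ is
$$\operatorname{corr}(f,g|V)=\langle [f|V],[g|V]\rangle .$$

Let $(f_i)$ and $(g_j)$ be two sequences, each linearly independent. Put
$$V_{ij}=\operatorname{span}(f_0,\dots,f_{i-1},g_0,\dots,g_{j-1}),\qquad k_{ij}=\dim V_{ij}.$$
Their Gram–Schmidt sequences are $\psi_i=[f_i|V_{i0}]$ and $\chi_j=[g_j|V_{0j}]$. Let $S=(\langle\psi_i,\chi_j\rangle)$. If $g_j=Uf_j$ for an isometry $U$, then $\chi_j=U\psi_j$, so $S=(\langle\psi_i,U\psi_j\rangle)$.

Call the cell $(i,j)$ *active* if $f_i,g_j\notin V_{ij}$, and then put
$$\gamma_{ij}=\operatorname{corr}(f_i,g_j|V_{ij}).$$
An active cell is a *crossing* if $|\gamma_{ij}|<1$, and a *pivot* otherwise. Thus $(i,j)$ is a crossing exactly when $k_{i+1,j+1}=k_{ij}+2$. Let $D$ be the set of crossings. Define matrices $T_{ij}$ as follows:

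* at a crossing, $T_{ij}=G_{k_{ij}}(\gamma_{ij})$;
* at a pivot, $T_{ij}$ is the identity with its diagonal entry number $k_{ij}$ replaced by $\gamma_{ij}$;
* at an inactive cell, $T_{ij}=I$.

Finally, put $W_0=I$ and
$$W_{n+1}=T_{n,0}\cdots T_{n,n-1}\;W_n\;T_{n,n}T_{n-1,n}\cdots T_{0,n}.\tag{1}$$

**Theorem 1.** *For every $n$ the following hold.*

*(a) $S$ and $W_n$ have the same $n$-corner.*

*(b) Let $W$ be a product of diagonal unitaries and $\nu$ unitaries that each act on two adjacent coordinates. If $W$ has the same $n$-corner as $S$, then $\nu\ge |D\cap[0,n)^2|$. So $W_n$ uses the fewest possible rotations.*

### Monomials on the circle

Let $r_0,r_1,\dots$ be any distinct integers, and let $K_n=\{r_0,\dots,r_{n-1}\}$. Take $f_i=z^{r_i}$ and $g_j=z^{r_j+1}$ in $L^2(\mu)$.

**Theorem 2.** *(a) All pivots have $T_{ij}=I$, and the shape of (1) is independent of $\mu$:*
$$D=\{(i,j):\ r_j+1\notin K_{i+1},\ r_i-1\notin K_{j+1}\},\qquad k_{ij}=|K_i\cup(K_j+1)|.$$

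*(b) Let $(i,j)\in D$, and put $a=r_i$, $b=r_j+1$ and $A=K_i\cup(K_j+1)$. Translate these so that the smallest interval containing $A\cup\{a,b\}$ is $\{0,\dots,N\}$. Let $Z$ list the points of this interval outside $A\cup\{a,b\}$. Define $M$, which depends only on $\alpha_0,\dots,\alpha_{N-1}$, by*
$$\sum_{p,q=0}^N M_{pq}z^p\bar w^q=\sum_{n=0}^N\varphi_n(z)\overline{\varphi_n(w)} .$$
*Let $\Delta_{pq}$ be the minor of $M$ with rows $(p,Z)$ and columns $(q,Z)$. Then*
$$\gamma_{ij}=-\Delta_{ab}\big/\sqrt{\Delta_{aa}\Delta_{bb}} .$$

*(c) If every $K_n$ is an interval, then (1) is the snake of [7]. If some $K_n$ is not an interval, then for no $\mu$ is the $n$-corner of $S$ that of a product of $G_0,\dots,G_{n-1}$, in any order and with any parameters.*

### Groups

Let $\Gamma$ be an infinite group with a finite generating set $\Sigma\not\ni1$. A *letter* is a symbol $s$ or $s^{-1}$ with $s\in\Sigma$. Fix $m\ge1$, and let $\Gamma$ act on $X=\Gamma\times\{0,\dots,m-1\}$ by left multiplication.

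A *model* is a unitary representation $\pi$ with orthonormal vectors $v_0,\dots,v_{m-1}$ whose translates $v_{(g,a)}=\pi(g)v_a$ are linearly independent and span a dense subspace. We identify unitarily equivalent models. Models correspond to strictly positive definite $m\times m$ matrix functions on $\Gamma$ with value $I$ at $1$. For $\Gamma=\mathbb Z^d$ they are the normalized matrix measures on the $d$-torus for which no nonzero vector Laurent polynomial has norm zero.

An *enumeration* is a listing $x_0,x_1,\dots$ of $X$ that starts with the *roots* $x_a=(1,a)$, $a<m$. Write $K_n=\{x_0,\dots,x_{n-1}\}$, and order $X$ by index. We call it a *queue enumeration* if for each $n\ge m$ there are a letter $\ell_n$ and an index $p_n<n$ such that
$$x_n=\ell_nx_{p_n},\qquad \ell_nK_{p_n}\subset K_n.\tag{2}$$
One always exists: for $p=0,1,\dots$ in turn, append those $\ell x_p$ that are not yet listed.

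Fix an enumeration. Given a model and $s\in\Sigma$, apply Theorem 1 to $f_i=v_{x_i}$ and $g_j=v_{sx_j}$. This factors the matrix of $\pi(s)$ in the basis $(\psi_i)$. The pivots are trivial, the positions are $k_{ij}=|K_i\cup sK_j|$, and the crossings form the set
$$D_s=\{(i,j):\ sx_j>x_i,\ \ s^{-1}x_i>x_j\}.\tag{3}$$
Let $\mathcal D=\{(s,i,j):s\in\Sigma,\ (i,j)\in D_s\}$. Each model has an *array* of parameters $\gamma\in\mathbb D^{\mathcal D}$. Conversely, inserting any $\gamma\in\mathbb D^{\mathcal D}$ into (1) defines unitary matrices $S_s(\gamma)$, by Lemma 7 below.

**Theorem 3.** *Let $\Gamma=\langle\Sigma\mid\mathcal R\rangle$, and fix a queue enumeration. The map from models to arrays is a bijection onto the set of $\gamma\in\mathbb D^{\mathcal D}$ for which the matrices $S_s(\gamma)$ satisfy the relations $\mathcal R$.*

On the $d$-torus, for example, the only constraint is that the $d$ matrices commute.

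**Theorem 4.** *For any $\Gamma,\Sigma,m$ as above and any enumeration, the following are equivalent.*

*(a) Every $\gamma\in\mathbb D^{\mathcal D}$ is the array of exactly one model.*

*(b) For each $c\in\mathcal D$ and all sufficiently small $\varepsilon\in\mathbb C$, the array equal to $\varepsilon$ at $c$ and $0$ elsewhere comes from a model.*

*(c) $\Gamma$ is free on $\Sigma$, and the enumeration is a queue enumeration.*

**Theorem 5.** *Let $\Gamma$ be free on $\Sigma$.*

*(a) Queue enumerations correspond bijectively to sequences of letters $(\ell_n)_{n\ge m}$ in which every letter occurs infinitely often.*

*(b) Fix one, and put $\ell_n=1$ for $n<m$. For $s\in\Sigma$ and $n\ge0$, let $d=\#\{q<n:\ell_q\ne s^{\pm1}\}$. The matrix of $\pi(s)$ is built by the rule*
$$W_{n+1}=\begin{cases}W_n\,G_{n+d-1}\cdots G_n,&\ell_n=s,\\ G_n\cdots G_{n+d-1}\,W_n,&\ell_n=s^{-1},\\ G_n\cdots G_{n+d-1}\,W_n\,G_{n+d}\cdots G_n,&\text{otherwise.}\end{cases}$$
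*Every rotation has its own unconstrained parameter in $\mathbb D$.*

*(c) The differences $S_s(\gamma)-S_s(0)$, $s\in\Sigma$, are all Hilbert–Schmidt if and only if $\sum_c|\gamma_c|^2<\infty$.*

For $\Gamma=\mathbb Z$ and $m=1$ we have $d=1$ for all $n\ge1$, and (b) is the snake. The $S_s(0)$ are the permutation matrices of $m$ copies of the regular representation. A related realization of representations as compact perturbations of a multiple of the regular one is used in [1].

## 3. Proof of Theorem 1

Write $E_n=\operatorname{span}(e_0,\dots,e_{n-1})$ for the coordinate subspaces.

**(a)** Consider lattice paths from $(0,0)$ to $(n,n)$ with steps $(1,0)$ and $(0,1)$. Let the step $(i,j)\to(i+1,j)$ carry the vector $[f_i|V_{ij}]$, or nothing if $f_i\in V_{ij}$. Let the step $(i,j)\to(i,j+1)$ carry $[g_j|V_{ij}]$, or nothing if $g_j\in V_{ij}$.

The vectors along a path form an ordered orthonormal basis of $V_{nn}$. We call it the *frame* of the path and write it as a row $\Psi$. If the path visits $(i,j)$, exactly $k_{ij}$ vectors come before that point.

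The *flip* at $(i,j)$ replaces
$$(i,j)\to(i+1,j)\to(i+1,j+1)\qquad\text{by}\qquad (i,j)\to(i,j+1)\to(i+1,j+1).$$
We claim that it replaces $\Psi$ by $\Psi T_{ij}$.

If the cell is inactive, both routes carry the same single vector, or both carry none. If it is active, put $p=[f_i|V_{ij}]$, $q=[g_j|V_{ij}]$ and $\gamma=\langle p,q\rangle$. At a pivot, the single vector $p$ is replaced by $q=\gamma p$. At a crossing, the two routes carry $(p,q')$ and $(q,p')$, where
$$q'=(q-\gamma p)/\rho,\qquad p'=(p-\bar\gamma q)/\rho .$$
Hence $q=\gamma p+\rho q'$ and $p'=\rho p-\bar\gamma q'$. That is, $(q,p')=(p,q')\Theta(\gamma)$. This proves the claim.

Start with the path through $(n,0)$. A cell $(i,j)$ can be flipped once $(i+1,j)$ and $(i,j-1)$ have been flipped, ignoring cells outside $[0,n)^2$. By induction on (1), these two cells stand to the left of $(i,j)$ in the word $W_n$. So we can flip all cells in the order of that word, and we end at the path through $(0,n)$.

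The first frame $\Psi$ begins with $\psi_0,\dots,\psi_{n-1}$. The last frame $\Psi W_n$ begins with $\chi_0,\dots,\chi_{n-1}$. Therefore $(W_n)_{ij}=\langle\psi_i,\chi_j\rangle$ for $i,j<n$.

**(b)** We may regard $W$ as a finite unitary matrix of size at least $n$. The families $(e_i,We_j)_{i,j<n}$ and $(\psi_i,\chi_j)_{i,j<n}$ have the same Gram matrix. Hence
$$k_{ij}=\dim(E_i+WE_j)\qquad(i,j\le n).\tag{4}$$

Let $B$ be the group of invertible upper triangular matrices, and let $\sigma_k$ be the transposition $(k\ \,k{+}1)$. A unitary acting on coordinates $k,k+1$ lies in $B\cup B\sigma_kB$. For every permutation $w$ we have the standard inclusion [9, §§28–29]
$$BwB\cdot B\sigma_kB\subset BwB\cup Bw\sigma_kB .$$
So $W\in BwB$ for a product $w$ of at most $\nu$ adjacent transpositions. Such a $w$ has at most $\nu$ inversions.

Since $B$ preserves each $E_i$, equation (4) gives
$$k_{ij}=|\{0,\dots,i-1\}\cup w\{0,\dots,j-1\}|.$$
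A crossing $(i,j)\in[0,n)^2$ therefore has $w(j)>i$ and $w^{-1}(i)>j$. So $(j,w^{-1}(i))$ is an inversion of $w$. Different crossings give different inversions. ∎

**Example (rational functions).** Let $f_k=1/\omega_k$, where $\omega_k=\prod_{q=1}^k(z-b_q)$ and $b_q\ne0$, and let $g_k=zf_k$. The poles may lie on the circle, provided that $f_k\in L^2(\mu)$.

For $i,j\ge1$ and $N=\max(i,j)$, the space $V_{ij}$ consists of all $P/\omega_{N-1}$ with $\deg P\le N$. So $k_{ij}=N+1$. The crossings are the cells in row $0$ and column $0$, and the pivots are the cells $(n,n)$ with $n\ge1$. Thus
$$W_{n+1}=G_n(\gamma_{n0})\,W_n\,T_{nn}\,G_n(\gamma_{0n})\qquad(n\ge1).$$
This factors $S$ itself, without the Möbius transform of [5, 14]. Its $n$-corner needs exactly $2n-1$ rotations.

## 4. Proof of Theorem 2

**(a)** The monomials are linearly independent in $L^2(\mu)$, so dimensions of spans are cardinalities of sets of exponents. This gives $D$ and $k_{ij}$. At a pivot $f_i=g_j$, so $\gamma_{ij}=1$.

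**(b)** Translating the exponents preserves inner products. Let $C=(\langle z^p,z^q\rangle)_{p,q=0}^N$. Let $\Phi$ be the matrix whose $n$th column holds the coefficients of $\varphi_n$. Then $\Phi^*C\Phi=I$, so $C^{-1}=\Phi\Phi^*=M$.

Let $R$ be the $2\times2$ Gram matrix of the components of $z^a,z^b$ orthogonal to $\operatorname{span}(z^p:p\in A)$. By block inversion, $R^{-1}$ is the $\{a,b\}$ block of the inverse of the principal submatrix of $C$ on $A\cup\{a,b\}$. By block inversion again, that inverse is the Schur complement in $M$ of the $Z\times Z$ block $M_{ZZ}$. Thus
$$(R^{-1})_{pq}=\Delta_{pq}/\det M_{ZZ}\qquad(p,q\in\{a,b\}).$$
The formula follows, because
$$\gamma_{ij}=\frac{R_{ab}}{\sqrt{R_{aa}R_{bb}}}=-\frac{(R^{-1})_{ab}}{\sqrt{(R^{-1})_{aa}(R^{-1})_{bb}}}.$$

**(c)** We always have $W_1=G_0(\bar\alpha_0)$. Let $n\ge1$ and $K_n=\{u,\dots,u+n-1\}$. By (a), exactly one crossing has $\max(i,j)=n$:

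* if $r_n=u+n$, it is $(i,n)$ with $r_i=u$, and its factor goes on the right;
* if $r_n=u-1$, it is $(n,j)$ with $r_j=u+n-1$, and its factor goes on the left.

In both cases, after translation, $a=0$, $b=n+1$ and $A=\{1,\dots,n\}$. The normalized orthogonal components of $z^a$ and $z^b$ are $\varphi_n^*$ and $z\varphi_n$. Their inner product is $\bar\alpha_n$ by the Szegő recursion. So the factor is $G_n(\bar\alpha_n)$.

Conversely, a product of $G_0,\dots,G_{n-1}$ preserves $E_{n+1}$. If it has the same $n$-corner as $S$, then (4) gives $|K_n\cup(K_n+1)|\le n+1$. This forces $K_n$ to be an interval. ∎

**Example.** The ordering $1,z^2,z,z^3,z^4,\dots$ gives
$$S=G_1G_0G_2G_1G_2\cdot G_3(\bar\alpha_3)G_4(\bar\alpha_4)\cdots .$$
The first five parameters are given by (b) in terms of $\alpha_0,\alpha_1,\alpha_2$.

## 5. Arbitrary parameters and the proof of Theorem 3

Let $(x_i)$ and $(y_j)$ be two listings of a countably infinite set. Put
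$$A_{ij}=\{x_0,\dots,x_{i-1}\}\cup\{y_0,\dots,y_{j-1}\}.$$
For any linearly independent family $(u_x)$, the sequences $f_i=u_{x_i}$ and $g_j=u_{y_j}$ have $k_{ij}=|A_{ij}|$, trivial pivots, and
$$D=\{(i,j):x_i\notin\{y_0,\dots,y_j\},\ y_j\notin\{x_0,\dots,x_i\}\}.$$
For arbitrary $\gamma\in\mathbb D^D$, define $W_n(\gamma)$ by (1), with $T_{ij}=G_{k_{ij}}(\gamma_{ij})$ on $D$ and $T_{ij}=I$ elsewhere.

**Lemma 6.** *For every $\gamma\in\mathbb D^D$ and every $n$, some linearly independent family $(u_x)_{x\in A_{nn}}$ has partial correlation $\gamma_{ij}$ at every $(i,j)\in D\cap[0,n)^2$.*

*Proof.* Each lattice path lists $A_{nn}$ in order of first appearance, and its frame is the Gram–Schmidt basis of that list. The flip at a crossing $(i,j)$ changes the adjacent entries $x_i,y_j$ into $y_j,x_i$. Other flips leave the list unchanged.

No pair is exchanged twice. Indeed, a second exchange would occur at a crossing $(i',j')$ with $x_{i'}=y_j$ and $y_{j'}=x_i$. Then $(i,j)\in D$ forces $i'>i$, while $(i',j')\in D$ forces $i>i'$.

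Start with any independent family, and go through the flips in order. Just before the flip at a crossing $(i,j)$, replace $u_{y_j}$ by $u_{y_j}+tu_{x_i}$, with $t\in\mathbb C$ to be chosen. In all lists so far, $x_i$ precedes $y_j$. So no frame so far changes, and hence no earlier parameter changes.

In the notation of Section 3, the component of $u_{y_j}$ orthogonal to $V_{ij}$ becomes $\xi p+\eta q'$. Here $\eta>0$ is fixed, and $\xi$ runs through $\mathbb C$ as $t$ does. The partial correlation is $\xi/\sqrt{|\xi|^2+\eta^2}$, which takes every value in $\mathbb D$. Choose $t$ to make it $\gamma_{ij}$. ∎

**Lemma 7.** *Let $\gamma\in\mathbb D^D$.*

*(i) There is a matrix $S(\gamma)$ with the same $n$-corner as $W_n(\gamma)$ for every $n$. It is unitary on $\ell^2$, and each row and column has finite support.*

*(ii) $S(\gamma)$ determines $\gamma$.*

*(iii) Suppose that $y_j=x_n$ and $y_0,\dots,y_{j-1}\in\{x_0,\dots,x_{n-1}\}$. Then*
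$$S(\gamma)E_j\subset E_n,\qquad S(\gamma)e_j\in\Big(\prod_{i:(i,j)\in D}\rho(\gamma_{ij})\Big)e_n+E_n .$$
*The product is finite and positive.*

*(iv) Interchanging the two listings transposes $D$. The matrix for the interchanged listings and the conjugate transposed array is $S(\gamma)^*$.*

*Proof.* Take the family of Lemma 6 for a large size $N$. Theorem 1(a) uses only the first $n$ terms of each sequence. So for every $n\le N$, the $n$-corner of $W_n(\gamma)$ is $(\langle\psi_i,\chi_j\rangle)_{i,j<n}$. The corners are therefore consistent, and $S(\gamma)$ exists. This description also gives (iv).

Given $j$, choose $n$ with $y_0,\dots,y_j\in\{x_0,\dots,x_{n-1}\}$. For every $N\ge n$, the vectors $\chi_0,\dots,\chi_j$ lie in the span of $\psi_0,\dots,\psi_{n-1}$. So the columns of $S(\gamma)$ are finitely supported and orthonormal. By (iv), so are the rows. This proves (i).

The number $\gamma_{ij}$ is the partial correlation of $\psi_i$ and $\chi_j$ given the earlier $\psi$'s and $\chi$'s. The Gram matrix of these vectors is determined by $S(\gamma)$. This proves (ii).

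For (iii), we have $V_{0j}\subset V_{n0}=V_{nj}$ and $V_{0,j+1}\subset V_{n+1,0}$. It remains to compute the entry $(n,j)$. With $u=u_{y_j}$,
$$S(\gamma)_{nj}=\langle[u|V_{nj}],[u|V_{0j}]\rangle=\frac{\operatorname{dist}(u,V_{nj})}{\operatorname{dist}(u,V_{0j})}.$$
Let $i<n$. If $(i,j)\in D$, passing from $V_{ij}$ to $V_{i+1,j}$ multiplies the distance by $\rho(\gamma_{ij})$. Otherwise $x_i\in\{y_0,\dots,y_{j-1}\}$, and the space does not change. No crossing $(i,j)$ has $i\ge n$. ∎

**Proof of Theorem 3.** Let a model have array $\gamma$. By Theorem 1, $S_s(\gamma)$ is the matrix of $\pi(s)$ in the orthonormal basis $(\psi_n)$, and $\psi_a=v_a$ for $a<m$. So the relations hold, and $\gamma$ determines the model. This part is valid for every enumeration.

Conversely, suppose that the $S_s(\gamma)$ satisfy the relations. They define a unitary representation $\pi$ of $\Gamma$ on $\ell^2$. Put $v_a=e_a$ for $a<m$.

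By Lemma 7(iv), $\pi(s^{-1})$ is a matrix of the kind in Lemma 7 for the listings $(sx_i),(x_j)$. Relabelling $X$ by $s^{-1}$ turns these into $(x_i),(s^{-1}x_j)$. So Lemma 7(iii) applies to every letter. By (2), it gives
$$\pi(\ell_n)E_{p_n}\subset E_n,\qquad \pi(\ell_n)e_{p_n}\in\mathbb R_{>0}\,e_n+E_n\qquad(n\ge m).$$

Since $v_{x_n}=\pi(\ell_n)v_{x_{p_n}}$, induction gives $v_{x_n}\in\mathbb R_{>0}\,e_n+E_n$ for all $n$. So the $v_x$ are independent, span a dense subspace, and have Gram–Schmidt basis $(e_n)$. We have constructed a model. Its array $\gamma'$ satisfies $S_s(\gamma')=\pi(s)=S_s(\gamma)$ for all $s$. By Lemma 7(ii), $\gamma'=\gamma$. ∎

## 6. Proof of Theorem 4

Theorem 3 with no relations gives (c)⇒(a), and (a)⇒(b) is trivial. Assume (b).

**Step 1: different crossings correspond to different moments.** To $c=(s,i,j)\in\mathcal D$ attach the ordered pair $P_c=(x_i,sx_j)$ and its reverse $\bar P_c$. We claim that all the pairs $P_c,\bar P_c$, $c\in\mathcal D$, lie in different $\Gamma$-orbits of $X\times X$.

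Fix $c$, and let $\gamma$ be the array in (b). Let $Q_\varepsilon(x,y)=\langle v_x,v_y\rangle$ be the Gram kernel of its model. This kernel is $\Gamma$-invariant. The zero array belongs to the model with orthonormal $v_x$.

The words $W_n(\gamma)$ and $W_n(0)$ differ in at most one factor. Passing to corners gives
$$\|S_s(\gamma)-S_s(0)\|\le\|\Theta(\varepsilon)-\Theta(0)\|\le2|\varepsilon|\qquad(s\in\Sigma).$$
Each value $Q_\varepsilon(x,y)$ is an entry of a fixed word in these unitaries and their adjoints. So $Q_\varepsilon(x,y)=\delta_{xy}+O(|\varepsilon|)$ for fixed $x,y$.

Let $A$ be a fixed finite set with $x,y\notin A$. The components of $v_x,v_y$ orthogonal to the vectors indexed by $A$ have inner product
$$Q_\varepsilon(x,y)-Q_\varepsilon(x,A)Q_\varepsilon(A,A)^{-1}Q_\varepsilon(A,y)=Q_\varepsilon(x,y)+O(|\varepsilon|^2).$$
Their norms are $1+O(|\varepsilon|^2)$. Hence $\gamma_{c'}=Q_\varepsilon(P_{c'})+O(|\varepsilon|^2)$ for each fixed $c'$. In particular,
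$$Q_\varepsilon(P_c)=\varepsilon+O(|\varepsilon|^2),\qquad Q_\varepsilon(\bar P_c)=\bar\varepsilon+O(|\varepsilon|^2),\tag{5}$$
while $Q_\varepsilon$ is $O(|\varepsilon|^2)$ at $P_{c'}$ and $\bar P_{c'}$ for $c'\ne c$. Letting $\varepsilon\to0$ along the imaginary axis proves the claim.

**Step 2: cuts with one edge.** Consider the Cayley multigraph with one edge $(s,g)$ joining $g$ to $sg$ for each $s\in\Sigma$ and $g\in\Gamma$. For distinct $x,y\in X$, put
$$H(x,y)=\{g\in\Gamma: gy<gx\}.$$
We claim that at most one edge joins $H(x,y)$ to its complement.

Let $(s,g)$ be such an edge. Then $s$ reverses the order of $gx$ and $gy$. Let $x_j$ be the smaller of $gx,gy$, and let $x_i$ be the smaller of $sgx,sgy$. Then $sx_j>x_i$ and $s^{-1}x_i>x_j$. So $c=(s,i,j)\in\mathcal D$, and
$$(sgx,sgy)\in\{P_c,\bar P_c\}.\tag{6}$$
By Step 1, the orbit of $(x,y)$ determines $c$ and determines which of the two pairs occurs. So it determines $s$. Since the action is free, $g$ is determined too. This proves the claim.

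**Step 3: the group is free.** Let $s\in\Sigma$. Since $x_0$ is the least element of $X$, the set $H(x_0,s^{-1}x_0)$ contains $s$ but not $1$. By Step 2, deleting the edge $(s,1)$ disconnects the graph. Right translations are graph automorphisms, so the same holds for every edge. The Cayley multigraph is therefore a tree, and $\Gamma$ is free on $\Sigma$.

**Step 4: monotonicity.** For $x=(h,a)$, let $|x|$ be the reduced length of $h$. We claim that for every letter $\ell$,
$$y<x\ \text{ and }\ |\ell x|>|x|\quad\Longrightarrow\quad \ell y<\ell x.\tag{7}$$

Put $H=H(x_a,h^{-1}y)$, so that $h\in H$. Suppose that (7) fails. Then $\ell h\notin H$, so the edge from $h$ to $\ell h$ is the only edge leaving $H$. The geodesic from $h$ to $1$ avoids this edge, so $1\in H$. This means $h^{-1}y<x_a$. Hence $h^{-1}y$ is a root $x_b$ with $b\ne a$.

By (6), the orbit of $(x_a,x_b)$ contains some $P_c$ or $\bar P_c$. But $\langle v_a,v_b\rangle=0$ in every model, which contradicts (5). This proves (7).

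**Step 5: the queue property.** If $|\ell x|>|x|$, then $x<\ell x$. Otherwise repeated use of (7) would give an infinite descending chain $x>\ell x>\ell^2x>\cdots$.

For $n\ge m$, let $\ell$ be the first letter of the reduced word of $x_n$, and write $x_n=\ell x_p$. Then $p<n$ by the preceding paragraph, and $\ell K_p\subset K_n$ by (7). This is (2). ∎

## 7. Proof of Theorem 5

The set $X$ is the vertex set of $m$ copies of the Cayley tree. By (2), for $n\ge m$ the set $K_n$ meets each copy in a subtree containing the root. So $x_n$ has exactly one neighbour in $K_n$. A root has no earlier neighbour. Thus for all $n$ and all letters $\ell$,
$$\ell^{-1}x_n\in K_n\iff \ell=\ell_n.\tag{8}$$
For $n\ge m$, the earlier neighbour is the one nearer the root, so $\ell_n$ is the first letter of the reduced word of $x_n$.

**(a)** Infinitely many reduced words begin with any given letter, so every letter occurs infinitely often. By (2), $p_n$ is the least $p$ with $\ell_nx_p\notin K_n$. So the letters determine the enumeration.

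Conversely, take any sequence of letters and define $p_n$ and $x_n$ by this rule. Such a $p_n<n$ exists, because a letter has infinite order and cannot map a nonempty finite subset of $X$ into itself. Along the occurrences of a fixed letter, $p_n$ strictly increases. If every letter occurs infinitely often, (2) shows that $\bigcup_nK_n$ is invariant under all letters. It contains the roots, so it equals $X$.

**(b)** By (8), the $s$-edges inside $K_n$ correspond to the indices $q<n$ with $\ell_q=s^{\pm1}$. Hence
$$|sK_n\setminus K_n|=|s^{-1}K_n\setminus K_n|=d.$$
We read off row $n$ of $D_s$ from (3).

Suppose that $\ell_n=s$. A crossing $(n,j)$ would need $j<p_n$. Then $sx_j\in K_n$ by (2), which is impossible at a crossing. So row $n$ is empty.

Suppose that $\ell_n\neq s$. Then $s^{-1}x_n>x_n$ by (8). So for $j<n$, the cell $(n,j)$ is a crossing exactly when $sx_j\notin K_n$. There are $d$ such $j$. In increasing order of $j$, their positions $|K_n\cup sK_j|$ are $n,\dots,n+d-1$.

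Replacing $s$ by $s^{-1}$ transposes the set of crossings and their positions. So the same statements hold for column $n$, with $s^{-1}$ in place of $s$.

Finally, by (8), the cell $(n,n)$ is a crossing exactly when $\ell_n\ne s^{\pm1}$. Its position is $|K_n\cup sK_n|=n+d$. Substituting into (1) gives the rule. The parameters are unconstrained by Theorem 4.

**(c)** The permutation matrix $S_s(0)$ has its ones at the entries $(i,j)$ with $x_i=sx_j$. As $s$ varies, these entries correspond to the edges of the forest, and hence to the indices $n\ge m$. The entry of $S_s(\gamma)$ corresponding to $n$ is
$$R_n=\langle e_n,\pi(\ell_n)e_{p_n}\rangle\in(0,1].$$
By Lemma 7, $R_n$ is the product of $\rho(\gamma_c)$ over column $p_n$ of $D_s$ if $\ell_n=s$, and over row $p_n$ of $D_s$ if $\ell_n=s^{-1}$. All columns of $S_s(\gamma)$ are unit vectors, so
$$\sum_{s\in\Sigma}\|S_s(\gamma)-S_s(0)\|_{\rm HS}^2=2\sum_{n\ge m}(1-R_n).$$

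Let $(s,i,j)\in\mathcal D$. By the proof of (b), $\ell_i\ne s$ and $\ell_j\ne s^{-1}$. So $s^{-1}x_i>x_i$ and $sx_j>x_j$ by (8). This crossing therefore occurs in exactly two of the products $R_n$, namely those with $x_n=sx_j$ and $x_n=s^{-1}x_i$. Hence
$$\prod_{n\ge m}R_n=\prod_{c\in\mathcal D}(1-|\gamma_c|^2).$$
The left side is positive exactly when $\sum(1-R_n)<\infty$. The right side is positive exactly when $\sum|\gamma_c|^2<\infty$. ∎
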